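\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Properness on finite posets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sancho de Salas's characterizations of proper finite spaces and proper maps by counting flags modulo $2$. The count also shows that a cohomologically proper map between locally dualizable spaces is proper as soon as its fibres are.
\end{abstract}

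\maketitle

\section*{Introduction}

Properness for finite posets, regarded as finite $T_0$ spaces, was introduced by Sancho de Salas in \cite{S}, on the basis of the duality theory of \cite{ST}. In this paper we derive the main theorem of \cite{S}, and its counterpart for maps, from the definitions and one combinatorial lemma.

For a point $p$ of a finite space $X$, write $U_p=\{q:q\geq p\}$, $C_p=\{q:q\leq p\}$ and $\partial C_p=C_p-\{p\}$. At each closed point $x$, the global and local dualizing complexes are compared by a morphism $\phi_x\colon (D_X)_{\vert U_x}\to D^x_{U_x}$, and $X$ is called \emph{proper} when all the $\phi_x$ are isomorphisms. The main theorem, \cite[Thms. 3.3 and 3.17]{S}, is the following (see Theorems \ref{general} and \ref{spaces}).

\begin{thmA}
For a finite space $X$, these conditions are equivalent:
\begin{enumerate}
\item $X$ is proper.
\item $\partial C_p-\{x\}$ is cohomologically trivial whenever $x$ is closed and $p>x$.
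\item The natural maps $H^i_x(\partial C_p,\ZZ)\to H^i_{\red}(\partial C_p,\ZZ)$ are isomorphisms for all $i$ whenever $x$ is closed and $p>x$.
\end{enumerate}
When $X$ is locally dualizable, they are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] Every $\partial C_p$ is a pure cohomological sphere.
\item[(5)] Every non-empty $\partial C_p$ is pure and has a closed point $x$ such that $\partial C_p-\{x\}$ is cohomologically trivial.
\end{enumerate}
\end{thmA}

A map $f\colon X\to Y$ is proper if it is cohomologically proper (c-proper) and satisfies a relative form of the condition on $\phi_x$ (Definition \ref{proper}). Put $G_p=C_p\cap f^{-1}(f(p))$. Our argument also gives the following (see Theorem \ref{maps}).

\begin{thmB}
For a c-proper map $f\colon X\to Y$ between locally dualizable spaces, these conditions are equivalent:
\begin{enumerate}
\item $f$ is proper.
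\item The fibres of $f$ are proper, and
\[\dim[x,p]=\dim[f(x),f(p)]+\dim G_p\]
whenever $x$ is closed in its fibre, $p>x$ and $f(p)>f(x)$.
\item The fibres of $f$ are proper.
\end{enumerate}
\end{thmB}

The equivalence of (1) and (2) is \cite[Thm. 3.19]{S}. That (3) suffices, so that the dimension formula is automatic, appears to be new.

The substantial implication in Theorem A is (4)$\Rightarrow$(1). In \cite{S} it is proved by computing $D_X$ by induction on the dimension. That computation relies on the equivalence between properness and the canonicity of $D_X$, on the existence and description of canonical complexes on local and on irreducible spaces, and on their uniqueness up to a shift and an invertible sheaf, which must then be trivialized. The closest other work is that of Aoki \cite{A}, who characterizes by a form of Verdier duality the posets in which every $\partial C_p$ is Gorenstein*. The corresponding step there \cite[\S 3.3]{A} applies Lefschetz duality for homology manifolds to the geometric realization.

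The proof given here uses none of these tools, and no induction on the dimension. A maximal chain of $\partial C_p$ can be altered at any one of its points in exactly one way. Each class of maximal chains under these moves is a cycle modulo $2$, and a sphere has room for only one such class. The generating integral cycle therefore has coefficients $\pm1$, so its part through $x$ generates the local homology at $x$. This is precisely properness. For a map, one uses instead the chains that start in a fibre.

This reasoning comes from the classical theory of the fundamental cycle of a pseudomanifold \cite[\S 24]{SeT}; our contribution is to show that it suffices for both theorems. Three auxiliary facts are known, and we include their short proofs: the test for properness on the sheaves $\ZZ_{\{p\}}$ \cite[Prop. 2.7]{S}, the sphericity of intervals in a locally dualizable space \cite[Cor. 4.17]{ST}, and the computation of $\RR f_*\ZZ_{\{p\}}$ by base change (\cite{CMST}, \cite[Prop. 1.30]{S}).

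Section \ref{prelim} collects the definitions. Section \ref{chains} expresses $\phi_x$ in terms of chains. Section \ref{properness} contains the count (Lemma \ref{flags}) and the proofs of both theorems. Section \ref{example} shows that Theorem B(3) does not imply properness for arbitrary finite spaces.

\section{Preliminaries and conventions}\label{prelim}

\noindent{\S\bf\ Finite spaces.}
Open sets are upper sets, so closed points are minimal points. A subset is locally closed exactly when it is convex for the order; fibres of continuous maps are examples. Closed and open intervals are written $[x,p]$ and $(x,p)$. The chain $x_0<\dots<x_n$ has length $n$, and $\dim X$ is the greatest length of a chain, with $\dim\emptyset=-1$. A space is \emph{pure} if its maximal chains all have the same length. It is \emph{cohomologically trivial} if its reduced integral cohomology vanishes, as happens when it has a maximum. It is a \emph{cohomological sphere} if its reduced cohomology is $\ZZ$ in degree $\dim X$ and zero in other degrees. The empty space is a pure cohomological sphere.

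For $F$ locally closed, $\ZZ_F$ is the constant sheaf on $F$ extended by zero. We write $E^\vee=\RR\Hom_\ZZ(E,\ZZ)$.

\medskip
\noindent{\S\bf\ The standard resolution.}
A sheaf $M$ has the finite flasque resolution
\begin{equation}\label{standard}
C^nM=\bigoplus_{x_0<\dots<x_n}M_{x_n}\otimes\ZZ_{C_{x_0}},
\end{equation}
with the usual alternating differential (see \cite{CMST} or \cite[\S 1]{ST}). The sections of $C^nM$ over an open set $W$ form the sum of the $M_{x_n}$ over the chains with $x_0\in W$. On $W=U_q$, prefixing $q$ to chains gives a contracting homotopy of the augmented complex, which proves exactness. In particular, the cohomology of the constant sheaf $\ZZ$ is that of the simplicial complex of chains.

\medskip
\noindent{\S\bf\ Dualizing complexes and properness.}
For $F$ closed in a finite space $V$, the complex $D_V^F$ is defined by
\[\RR\Hom_V(M,D_V^F)=\RR\Gamma_F(V,M)^\vee,\]
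and $D_V=D_V^V$; see \cite[\S 3]{ST}.

Let $f\colon X\to Y$ be continuous and let $x$ be \emph{$f$-closed}, that is, closed in its fibre. Put
\begin{equation}\label{setting}
y=f(x),\qquad F=f^{-1}(y),\qquad V=f^{-1}(U_y),\qquad j\colon U_x\hookrightarrow V.
\end{equation}
Both $\{x\}$ and $F$ are closed in $V$, and
\begin{equation}\label{push}
\RR\Gamma_F(V,-)=\RR\Gamma_y(U_y,\RR f_*(-)).
\end{equation}
Thus $D_V^F=f^\times D^y_{U_y}$, where $f^\times$ is the right adjoint of $\RR f_*\colon \mathrm D(V)\to\mathrm D(U_y)$. For $M\in\mathrm D(U_x)$, excision and enlargement of supports give
\begin{equation}\label{supports}
\RR\Gamma_x(U_x,M)=\RR\Gamma_x(V,j_!M)\longrightarrow\RR\Gamma_F(V,j_!M).
\end{equation}
The dual of this natural transformation is represented by a morphism
\[\phi_x\colon (D_V^F)_{\vert U_x}\longrightarrow D^x_{U_x},\]
which is the comparison morphism of \cite[\S 2]{S}.

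\begin{defn}[\cite{S}]\label{proper}
The map $f$ is \emph{c-proper} if all fibres of all the maps $C_p\to C_{f(p)}$ are cohomologically trivial. It is \emph{proper} if, in addition, $\phi_x$ is an isomorphism for each $f$-closed point $x$. A space $X$ is \emph{proper} if its map to a point is proper. That map is always c-proper, and for it $F=V=X$.
\end{defn}

\noindent{\S\bf\ Locally dualizable spaces.}
A complex $\Omega$ with bounded, finitely generated cohomology is \emph{canonical} if $M\to\RR\HHom(\RR\HHom(M,\Omega),\Omega)$ is an isomorphism for all $M$ with finitely generated cohomology. A space is \emph{locally dualizable} if each $U_x$ carries a canonical complex.

\section{Local and global dualizing complexes in terms of chains}\label{chains}

\begin{defn}
Let $F\subseteq X$ be locally closed and $p\in X$. An \emph{$(F,p)$-chain} is a chain $x_0<\dots<x_n=p$ with $x_0\in F$. These chains, graded by length, are the basis of a chain complex $K(F,p)$ with
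\[d(x_0,\dots,x_n)=\sum_{i=0}^{n-1}(-1)^i(x_0,\dots,\widehat{x_i},\dots,x_n),\]
where the term $i=0$ is omitted if $x_1\notin F$. We abbreviate $K(\{x\},p)$ to $K(x,p)$. If $x$ is a closed point of $F$, discarding the chains that do not start at $x$ gives a surjection of complexes
\[\pi\colon K(F,p)\longrightarrow K(x,p),\qquad \ker\pi=K(F-\{x\},p).\]
\end{defn}

Suppose that $F$ is closed in the open set $V$. Taking sections with support in $F$ of the resolution \eqref{standard} of $\ZZ_{\{p\}}$, we find
\begin{equation}\label{K}
\RR\Gamma_F(V,\ZZ_{\{p\}})=K(F,p)^\vee,
\end{equation}
and enlargement of supports from $\{x\}$ to $F$ becomes $\pi^\vee$. Deleting the fixed endpoints of the chains gives
\begin{equation}\label{shift}
\begin{aligned}
H_iK(F,p)&=\widetilde H_{i-1}(F\cap\partial C_p,\ZZ)&&\text{if }p\in F,\\
H_iK(x,p)&=\widetilde H_{i-2}((x,p),\ZZ)&&\text{if }x<p.
\end{aligned}
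\end{equation}
We write $K\simeq\ZZ[n]$ when the only homology of $K$ is $H_nK\simeq\ZZ$. For our finite free complexes, this is equivalent to $K^\vee\simeq\ZZ[-n]$.

\begin{prop}\label{criterion}
In the setting \eqref{setting}, $\phi_x$ is an isomorphism if and only if $\pi\colon K(F,p)\to K(x,p)$ is a quasi-isomorphism for all $p>x$.
\end{prop}

\begin{proof}
The stalk functor at $q$ is $\RR\Hom(\ZZ_{U_q},-)$, and $\ZZ_{U_q}$ is a successive extension of sheaves $\ZZ_{\{p\}}$. So $\phi_x$ is an isomorphism if and only if $\RR\Hom(\ZZ_{\{p\}},\phi_x)$ is one for all $p\geq x$. This map is the dual of \eqref{supports} for $M=\ZZ_{\{p\}}$, hence it is $\pi$ by \eqref{K}. For $p=x$, it is the identity of $\ZZ$.
\end{proof}

Local dualizability will be used only through the next property, which plainly passes to locally closed subsets.

\begin{lem}[\cite{ST}]\label{intervals}
A locally dualizable space satisfies
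\begin{equation}
[x,p]\text{ is pure and }K(x,p)\simeq\ZZ[\dim[x,p]],\quad\text{for all }x\leq p.\tag{S}
\end{equation}
\end{lem}

For $x<p$, the second part of (S) says that $(x,p)$ is a cohomological sphere, by \eqref{shift}.

\begin{proof}
Let $\Omega$ be canonical on $U_x$. For $q\in U_x$, put $E_q=\RR\Gamma_q(U_q,\Omega)$ and let $i_q\colon\{q\}\hookrightarrow U_x$ be the inclusion. Over an open set containing $q$, a morphism from $\ZZ_{\{q\}}$ to a sheaf $M$ is an element of $\Gamma_q(U_q,M)$. Hence $\RR\HHom(\ZZ_{\{q\}},\Omega)=i_{q*}E_q$, and biduality gives, for $q\leq r$,
\[K(q,r)^\vee=\RR\Hom(\ZZ_{\{q\}},\ZZ_{\{r\}})=\RR\Hom(i_{r*}E_r,i_{q*}E_q)=\RR\Hom_\ZZ(E_r,E_q).\]
Since $E_q$ is a finite sum of shifted cyclic groups, the case $q=r$ forces $E_q\simeq\ZZ[d_q]$ for some integer $d_q$. Thus $K(q,r)\simeq\ZZ[d_r-d_q]$. When $r$ covers $q$ we have $K(q,r)=\ZZ[1]$, so $d_r-d_q=1$. Every maximal chain of $[x,p]$ therefore has length $d_p-d_x$.
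\end{proof}

\section{Proper spaces and proper maps}\label{properness}

\begin{thm}\label{general}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem A are equivalent for any finite space $X$.
\end{thm}

\begin{proof}
By \eqref{shift}, the kernel of $\pi\colon K(X,p)\to K(x,p)$ computes, up to a shift, the reduced homology of $\partial C_p-\{x\}$. So (1)$\Leftrightarrow$(2) by Proposition \ref{criterion}. The long exact sequence
\[\cdots\to H^i_x(\partial C_p,\ZZ)\to H^i_\red(\partial C_p,\ZZ)\to H^i_\red(\partial C_p-\{x\},\ZZ)\to\cdots\]
gives (2)$\Leftrightarrow$(3).
\end{proof}

\subsection{The locally dualizable case}
Both remaining statements rest on the following count.

\begin{lem}\label{flags}
Let $X$ satisfy {\rm(S)}, and let $F\subseteq X$ be a locally closed subset such that $F\cap\partial C_q$ is a cohomological sphere for all $q\in F$. Let $x$ be a closed point of $F$ and let $p>x$ be a point of $X$. If $K(F,p)\simeq\ZZ[n]$, then $\dim[x,p]=n$ and $\pi\colon K(F,p)\to K(x,p)$ is a quasi-isomorphism.
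\end{lem}

\begin{proof}
Call an $(F,p)$-chain a \emph{flag} if it is contained in no other. The maximal chains of $[x,p]$ are flags.

\emph{Each face of a flag lies in exactly two flags.} Let $c=(x_0,\dots,x_m)$ be a flag and let $e=c-\{x_i\}$ be a term of $dc$. The $(F,p)$-chains containing $e$ are obtained by adding to $e$ a chain of
\[I=(x_{i-1},x_{i+1})\ \text{ if }i>0,\qquad I=F\cap\partial C_{x_1}\ \text{ if }i=0.\]
In the second case $x_1\in F$, so in both cases $I$ is a cohomological sphere. By maximality of $c$, the point $x_i$ is comparable with no other point of $I$. Since a cohomological sphere of positive dimension is connected, $I$ has dimension $0$, and so consists of two incomparable points. Thus $e$ is properly contained in exactly two $(F,p)$-chains. They are flags of the same length, which we call \emph{adjacent}.

\emph{Any two flags are joined by a sequence of adjacencies.} Consider the equivalence relation generated by adjacency. The sum of the flags in a class is a cycle modulo $2$, because each term of its boundary occurs twice. No flag occurs in a boundary, so these cycles are linearly independent in $H_*(K(F,p)\otimes\ZZ/2)$. This homology is a single copy of $\ZZ/2$, in degree $n$. Hence there is only one class, and all flags have length $n$. In particular $\dim[x,p]=n$, and $K(x,p)\simeq\ZZ[n]$ by (S).

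\emph{The map $\pi$ sends a generator to a generator.} Both complexes vanish above degree $n$, so in each of them $H_n$ is the group of $n$-cycles. Let $z$ generate $H_nK(F,p)$. It is a combination of flags, and $dz=0$ forces adjacent flags to have equal coefficients up to sign. So every flag has coefficient $\pm a$, for a single $a>0$. As $z/a$ is again a cycle, $a=1$. Then $\pi(z)$ has a coefficient $\pm1$, so it is not a proper multiple of any cycle, and it generates $H_nK(x,p)\simeq\ZZ$.
\end{proof}

\begin{thm}\label{spaces}
If $X$ satisfies {\rm(S)}, in particular if it is locally dualizable, then conditions {\rm(1)}, {\rm(4)} and {\rm(5)} of Theorem A are equivalent.
\end{thm}

\begin{proof}
By \eqref{shift}, $\partial C_p$ is a cohomological sphere if and only if $K(X,p)\simeq\ZZ[\dim C_p]$.

(1)$\Rightarrow$(5). For each closed point $x<p$, Proposition \ref{criterion} and (S) give $K(X,p)\simeq\ZZ[\dim[x,p]]$. These pure intervals $[x,p]$ therefore all have the same dimension, so $C_p$ and $\partial C_p$ are pure. The rest of (5) follows from Theorem \ref{general}.

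(5)$\Rightarrow$(4). We may assume $\partial C_p\neq\emptyset$. For the given point $x$ the kernel of $\pi$ is acyclic, so $K(X,p)\simeq\ZZ[\dim[x,p]]$. By purity, $\dim[x,p]=\dim C_p$.

(4)$\Rightarrow$(1). Apply Lemma \ref{flags} with $F=X$, and then Proposition \ref{criterion}.
\end{proof}

This completes the proof of Theorem A. For maps, we apply the same lemma to a fibre.

\begin{thm}\label{maps}
For a c-proper map $f\colon X\to Y$ between locally dualizable spaces, the three conditions of Theorem B are equivalent.
\end{thm}

\begin{proof}
If $x$ and $p$ lie in the same fibre $F$, then $\pi\colon K(F,p)\to K(x,p)$ is the same whether it is formed in $X$ or in $F$. So (1)$\Rightarrow$(3) by Proposition \ref{criterion}, and (2)$\Rightarrow$(3) is trivial. We now assume (3) and prove (1) and (2).

The fibres satisfy (S), so every $G_p-\{p\}$ is a cohomological sphere by Theorem \ref{spaces}. We claim that
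\begin{equation}\label{image}
\RR f_*\ZZ_{\{p\}}\simeq\ZZ_{\{f(p)\}}[-\dim G_p].
\end{equation}
For $t\in Y$, consider the restriction map
\[(\RR f_*M)_t=\RR\Gamma(f^{-1}(U_t),M)\longrightarrow\RR\Gamma(f^{-1}(t),M).\]
It is an isomorphism for $M=\ZZ_{C_q}$. Indeed, if $t\not\leq f(q)$ both sides vanish. Otherwise it is the identity of $\ZZ$, because $C_q\cap f^{-1}(U_t)$ has a maximum and $C_q\cap f^{-1}(t)$ is cohomologically trivial by c-properness. By \eqref{standard}, it is then an isomorphism for $M=\ZZ_{\{p\}}$. For this sheaf the target vanishes unless $t=f(p)$, where it is $\ZZ[-\dim G_p]$ by \eqref{K} and \eqref{shift}. This proves \eqref{image}.

Let $x$ be $f$-closed and $p>x$, and use the notation \eqref{setting}. From \eqref{K}, \eqref{push} and \eqref{image} we get
\[K(F,p)^\vee=\RR\Gamma_y(U_y,\RR f_*\ZZ_{\{p\}})\simeq K(y,f(p))^\vee[-\dim G_p].\]
Since $Y$ satisfies (S), this means that $K(F,p)\simeq\ZZ[n]$ with $n=\dim[y,f(p)]+\dim G_p$. Lemma \ref{flags} applies, because $F\cap\partial C_q=G_q-\{q\}$ for $q\in F$. Its first conclusion is the formula in (2), and its second gives (1) by Proposition \ref{criterion}.
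\end{proof}

\section{An example}\label{example}

The implication (3)$\Rightarrow$(1) of Theorem B can fail when $X$ is not locally dualizable. Let $X=\{a,b,g,p\}$, with $a,b$ incomparable and $a,b<g<p$. Let $f\colon X\to\{0<1\}$ send $F=\{a,b,g\}$ to $0$ and $p$ to $1$. Each fibre of each map $C_q\to C_{f(q)}$ has a maximum, so $f$ is c-proper. The fibres $F$ and $\{p\}$ are proper by Theorem \ref{general}.

However, $K(a,p)$ is acyclic, since $(a,p)$ is a point. The complex $K(F,p)$ is not acyclic: it has rank $3$ in degree $1$, rank $2$ in degree $2$, and no other terms. By Proposition \ref{criterion}, $f$ is not proper.

\end{document}
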